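# Beyond Validity and Invertibility: Point Identification with $n+1$ Contaminated Proxies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a structural shock can be point-identified from second moments when every proxy is invalid, contamination is unbounded, and the model is not invertible. Let $n$ variables be driven by an unknown number of shocks. The proxies respond to the target shock only contemporaneously, but may respond to all other shocks at any lead or lag. In every economy in which the target is the only shock recoverable from leads and lags of the variables, almost every zoo of $n+1$ proxies identifies the shock and its impulse responses in closed form. The number $n+1$ is sharp: in VARMA economies, $n$ proxies generically leave up to $2^{n-1}$ candidates, and fewer always leave a continuum. When several shocks are recoverable, only a constant rotation among them remains unidentified. When the target is not recoverable, the same formula is within an observable factor of the best possible filter of the variables.

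## 1 Introduction

The proxy approach to macroeconomic shocks requires an external variable that moves with one shock and with no other (Mertens and Ravn, 2013; Stock and Watson, 2018). Applied researchers instead face a *zoo* of proxies, each open to doubt. Huang and Neri (2026) ask what such a zoo can identify. They work in an invertible structural vector autoregression (SVAR) and bound contamination through a proxy-quality parameter. The result is generally an identified set. It collapses to a point for specially constructed proxies at one value of the quality parameter. They leave a formal theory of proxy complementarity, and tests of exogeneity, for future work.

This paper shows that point identification with contaminated proxies is generic in a large class of economies, and needs no bound on proxy quality. An SVAR assumes that *every* shock can be computed from current and past data. We assume only that the *target* can be computed from past, current and future data, a property called recoverability. The leading case is a policy rule that involves only observed variables, in an economy with more shocks than observables.

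We obtain four results.

1. In every economy, almost every zoo of $k\ge n+1$ proxies identifies the recoverable shocks up to a constant rotation (Theorem 1). If the target is the only one, it is point-identified. The number of proxies needed does not grow with the number of contaminating shocks.
2. Every zoo whose contemporaneous loadings have rank at least $n+1$ point-identifies the shock to an observed policy rule in almost every VARMA economy (Theorem 2).
3. The threshold $n+1$ cannot be lowered, and we describe what happens below it (Theorem 3).
4. The identifying formula has an explicit error bound when recoverability fails (Theorem 4).

The identifying condition is a property of observable moments. When it holds, the bias of each proxy is identified as well, so exogeneity becomes a testable hypothesis.

The source of identification is variation across frequencies. At each frequency, the cross-spectrum of proxies and variables spans an $n$-dimensional subspace of proxy space. Contamination by unrecoverable shocks makes this subspace move with the frequency, while the target's loading vector stays inside it. Our main step shows that, generically, nothing else does.

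*Literature.* The paper connects three lines of work. The first relaxes validity. Ludvigson, Ma and Ng (2021), Braun and Brüggemann (2023) and Huang and Neri (2026) obtain identified sets in invertible models. Francis, Hansen and Tong (2026) obtain point identification by restricting the symmetry of contamination. Others use volatility changes or higher moments (Schlaak, Rieth and Podstawski, 2023; Bruns and Keweloh, 2024; Angelini, Fanelli and Neri, 2025). We use stationary second moments and do not restrict the size of contamination.

The second line relaxes invertibility, whose failure makes the identification problem infinite-dimensional (Lippi and Reichlin, 1994). Sims and Zha (2006) and Forni, Gambetti and Sala (2019) stress that a VAR can capture one shock while missing others. Recoverability is due to Chahrour and Jurado (2022) and Plagborg-Møller and Wolf (2022). The closest results to ours are in the latter paper and in Forni, Gambetti and Ricco (2023), which point-identify a recoverable shock with a *valid* proxy. Miranda-Agrippino and Ricco (2023) and Shi (2026) allow certain dynamic contamination under contemporaneous exogeneity.

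The third line uses outside variables to estimate structural equations (Clarida, Galí and Gertler, 2000; Barnichon and Mesters, 2020) or to test an estimated shock (Forni and Gambetti, 2014). Our moment condition is of the same kind. The difference is that the unknown equation is an unrestricted two-sided filter, and we determine how many proxies identify it. The threshold $n+1$ recalls the fact that tall transfer functions are generically zero-free (Anderson and Deistler, 2008). For rational models, the geometry behind Theorem 1 is dual to the classical fact that generic linear sections of a nondegenerate irreducible variety are nondegenerate (Harris, 1992). Our proof does not need rationality.

*Outline.* Section 2 gives an example and Section 3 sets out the model. Section 4 establishes point identification, Section 5 bounds the required size of the zoo, and Section 6 treats sensitivity. Section 7 concludes. All proofs are in the appendix.

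## 2 A motivating example

Let the policy rate and inflation follow
$$
i_t=\phi\pi_t+\epsilon_{1,t}+2\epsilon_{1,t-1},\qquad \pi_t=-\gamma\epsilon_{1,t}+\epsilon_{2,t}-\epsilon_{3,t-1}.
$$
Most of the policy shock $\epsilon_{1,t}$ takes effect with a delay. No SVAR in $(i_t,\pi_t)$ recovers it, because its expression in terms of the data involves the future:
$$
\epsilon_{1,t}=\sum_{h\ge1}(-1)^{h-1}2^{-h}(i_{t+h}-\phi\pi_{t+h}).\tag{1}
$$
Suppose three proxies satisfy $m_t=\lambda_1\epsilon_{1,t}+\lambda_2\epsilon_{2,t}+\lambda_3\epsilon_{3,t}+\eta_t$, where $\eta_t$ is noise and $\lambda_1,\lambda_2,\lambda_3\in\mathbb R^3$ are linearly independent. Each proxy may respond far more to the other shocks than to the target.

At frequency $z=e^{-i\omega}$, the cross-spectrum $M(z)$ of the proxies with $(i_t,\pi_t)$ is a $3\times2$ matrix with column space
$$
\operatorname{span}\{\lambda_1,\ \lambda_2-\bar z\lambda_3\}.
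$$
The planes at $z=1$ and $z=-1$ meet only in the line through $\lambda_1$. The data therefore reveal $\lambda_1$ up to scale. Solving $M(z)a(z)=\lambda_1$ then returns the filter (1), and unit variance fixes the scale.

Here there are as many proxies as shocks. Theorem 1 shows that three proxies still suffice, generically, when inflation is driven by a hundred unrecoverable shocks and all of them contaminate the proxies.

## 3 Framework

We write $\mathbb T$ for the unit circle and $\int$ for the average over it. The symbols $A'$, $A^*$ and $A^+$ denote the transpose, conjugate transpose and Moore–Penrose inverse, and $e_j$ is the $j$-th coordinate vector. We observe $n\ge2$ variables and $k$ proxies:
$$
Y_t=\sum_{h\ge0}\Theta_h\epsilon_{t-h},\qquad m_t=\sum_{h\in\mathbb Z}\Lambda_h\epsilon_{t-h}+\eta_t .
$$
Set $\Theta(z)=\sum_h\Theta_hz^h$ and $\Lambda(z)=\sum_h\Lambda_hz^h$. The target is $\epsilon_{1,t}$.

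**Assumption 1 (Economy).**

(i) $\epsilon_t$ is $N$-dimensional white noise with identity covariance. The number $N$ is finite and unknown.

(ii) $\sum_h h\|\Theta_h\|<\infty$, and $\Theta(z)$ has rank $n$ for all $z\in\mathbb T$.

**Assumption 2 (Proxy zoo).**

(i) $\sum_h|h|\|\Lambda_h\|<\infty$. The noise $\eta_t$ is stationary, has absolutely summable autocovariances, and is uncorrelated with the shocks at all leads and lags.

(ii) $\lambda_0:=\Lambda_0e_1\neq0$, and $\Lambda_he_1=0$ for $h\ne0$.

Assumption 2(ii) keeps the part of the usual lead-lag exogeneity condition that concerns the target itself. Remark 1 weakens it. The loadings on all other shocks are free, and the noise may be correlated across proxies and over time. We call the zoo *contemporaneous* if $\Lambda_h=0$ for all $h\ne0$.

The parameters of interest are the impulse responses $\theta_0(z)=\Theta(z)e_1$ and the loadings $\lambda_0$. The data reveal
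$$
S(z):=\sum_h\mathbb E[Y_{t+h}Y_t']z^h=\Theta(z)\Theta(z)^*,\qquad M(z):=\sum_h\mathbb E[m_{t+h}Y_t']z^h=\Lambda(z)\Theta(z)^*,
$$
as well as $\bar f:=\max_{z\in\mathbb T}\|\sum_h\mathbb E[m_{t+h}m_t']z^h\|$, where the norm is the operator norm.

### 3.1 Recoverability

A filter $a(z)=\sum_ha_hz^h$ produces the series $\sum_ha_h'Y_{t+h}$. The projection of the target on all leads and lags of $Y$ has filter $S^{-1}\theta_0$ and variance
$$
R^2:=\int\theta_0^*S^{-1}\theta_0\le1 .
$$
The target is *recoverable* if $R^2=1$. More generally, $c'\epsilon_t$ is recoverable if and only if $c$ lies in $E(z):=\operatorname{col}\Theta(z)^*$ for every $z\in\mathbb T$. Define
$$
\mathcal R:=\{c\in\mathbb R^N:\ c\in E(z)\text{ for all }z\in\mathbb T,\ \ \Lambda_hc=0\text{ for all }h\ne0\}.
$$
This is the space of recoverable shocks that enter the proxies only contemporaneously. It does not depend on $\Lambda_0$.

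**Example 1 (As many shocks as variables).** If $N=n$, every shock is recoverable, whether or not the model is invertible. With a contemporaneous zoo, $\mathcal R=\mathbb R^n$. All SVARs are of this type.

**Example 2 (An observed policy rule).** Let $\Theta(z)=A(z)^{-1}B(z)$, where $A$ and $B$ are polynomial and $\det A(z)\neq0$ for $|z|\le1$. Suppose the first row of $B(z)$ is $b(z)e_1'$, where $b$ has no zeros on $\mathbb T$. The first equation then involves only observed variables and the target, so the target is recoverable. The researcher does not know $A$ or $B$, and $b$ may have zeros inside the disc.

### 3.2 The identified set

**Definition 1 (Identified set).** For $r\in[0,1]$, $\mathcal I(r)$ is the set of pairs $(\theta,\lambda)=(\tilde\Theta e_1,\tilde\Lambda_0e_1)$ generated by structures that satisfy Assumptions 1–2, reproduce all autocovariances of $(Y_t,m_t)$, and have $\tilde R^2\ge r$.

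Competing structures may have any number of shocks and any contamination. Genericity conditions below are imposed on the true structure only.

**Proposition 1 (Moment restriction).** Let $(\theta,\lambda)\in\mathcal I(r)$ and $a=S^{-1}\theta$. Then
$$
|M(z)a(z)-\lambda|^2\le\bar f\,\big(1-a(z)^*S(z)a(z)\big)\qquad\text{for all }z\in\mathbb T.\tag{2}
$$
In particular, if $r=1$, then
$$
M(z)a(z)=\lambda\quad\text{and}\quad a(z)^*S(z)a(z)=1\qquad\text{for all }z\in\mathbb T.\tag{3}
$$

## 4 Point identification via contamination

By (3), the loadings of a recoverable target belong to the observable subspace
$$
\mathcal L:=\{\lambda\in\mathbb R^k:\ \lambda\in\operatorname{col}M(z)\text{ for all }z\in\mathbb T\}.
$$
If $M(z)$ has rank $n$ on $\mathbb T$, then $\mathcal L$ is the kernel of the real positive semidefinite matrix
$$
\Omega:=\int\big(I_k-MM^+\big).
$$
Denote its eigenvalues by $\mu_1\le\mu_2\le\dots\le\mu_k$.

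**Definition 2 (Complementary zoo).** The zoo is *complementary* if $M(z)$ has rank $n$ for all $z\in\mathbb T$ and $\mu_2>0$.

For a complementary zoo, let $v$ be a unit eigenvector for $\mu_1$, and set
$$
s^2:=\int(M^+v)^*S(M^+v),\qquad a^\circ:=\frac{M^+v}{s},\qquad \theta^\circ:=Sa^\circ,\qquad\lambda^\circ:=\frac vs .\tag{4}
$$
We have $s>0$ because $\operatorname{tr}\Omega=k-n$ forces $\mu_1<1$. Let $\epsilon_t^\circ$ be the unit-variance series produced by the filter $a^\circ$.

**Proposition 2 (Identifying formula).** If the target is recoverable and the zoo is complementary, then $\mathcal I(1)=\{\pm(\theta^\circ,\lambda^\circ)\}$ and $\epsilon_{1,t}=\pm\epsilon_t^\circ$.

The substantive question is whether zoos are complementary. When $N>k$, the proxies compress the shocks into fewer dimensions. This could create a spurious vector common to all the column spaces. Our main result says that it almost never does.

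**Theorem 1 (Every economy, almost every zoo).** Let $k\ge n+1$. Fix any $\Theta$, any $\{\Lambda_h\}_{h\ne0}$ and any noise process as in Assumptions 1–2. For all $\Lambda_0\in\mathbb R^{k\times N}$ outside a closed set of Lebesgue measure zero:

(i) $M(z)$ has rank $n$ on $\mathbb T$, and $\Lambda_0$ maps $\mathcal R$ one-to-one onto $\mathcal L$.

(ii) The identified set is
$$
\mathcal I(1)=\{(\Theta c,\Lambda_0c):\ c\in\mathcal R,\ |c|=1\}.
$$

(iii) If $\mathcal R=\mathbb Re_1$, the zoo is complementary. The target shock, its impulse responses at all horizons and its loadings are identified up to sign by (4).

By part (i), the dimension of $\mathcal R$ equals the number of zero eigenvalues of $\Omega$. A researcher who assumes that the target is recoverable therefore need not assume that it is the only such shock. The second moments settle that question.

Theorem 1 lets every shock contaminate every proxy. The next result fixes the loadings instead, so it covers sparse contamination and zoos in which an unknown subset of proxies is valid.

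**Theorem 2 (Every zoo of sufficient rank, almost every economy).** Fix a contemporaneous zoo with $\lambda_0\ne0$ and $\operatorname{rank}\Lambda_0\ge n+1$. In Example 2, fix $A$, $b$ and an order $q\ge1$. For almost all choices of the last $n-1$ rows of $B$ among polynomials of degree at most $q$, Assumption 1 holds and the zoo is complementary. The target is then identified up to sign by (4).

**Exogeneity of individual proxies.** Under Proposition 2, the bias from treating proxy $\ell$ as valid,
$$
\mathbb E[Y_{t+h}m_{\ell,t}]-\theta^\circ_h\lambda^\circ_\ell ,\tag{5}
$$
is identified at every horizon. For a contemporaneous zoo it equals $\Theta_h(\Lambda_0'e_\ell-\lambda_{0,\ell}e_1)$. Suppose no nonzero combination of current shocks leaves $Y$ unaffected at all horizons. Then (5) vanishes for all $h$ if and only if proxy $\ell$ is uncorrelated with every non-target shock. No other proxy has to be maintained as valid.

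**Ranking restrictions without invertibility.** In Example 1 with a contemporaneous zoo, Theorem 1 delivers all pairs $(\Theta c,\Lambda_0c)$ with $|c|=1$. Their inner products $c'\tilde c=\int(\Theta c)^*S^{-1}\Theta\tilde c$ are observable. Hence $(\Theta,\Lambda_0)$ is identified up to one constant orthogonal matrix, and the root-flipping indeterminacy of Lippi and Reichlin (1994) disappears. The ranking restrictions of Huang and Neri (2026), together with sign restrictions on responses, can then be imposed on that matrix without assuming invertibility. Their application has $n=7$ and $k=8$, so it meets the order condition.

**Remark 1 (Lagged effects of the target).** Time aggregation may make proxies respond to lags of the target. Suppose Assumption 2(ii) is weakened to allow loadings at $h\in\{0,\dots,\bar h\}$, with $\bar h$ known, and define $\mathcal R$ with the same window. Then, for almost every $(\Lambda_0,\dots,\Lambda_{\bar h})$, the identified set of responses is again $\{\Theta c:c\in\mathcal R,\ |c|=1\}$.

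## 5 Bounds on the size of the zoo

Theorem 1 makes little use of two further restrictions: a shock must be white noise, and its responses must be causal. One might hope that they allow smaller zoos. The next result shows how far they go.

**Theorem 3 (Sharpness).** Let $\Theta$ be rational, the target recoverable and the zoo contemporaneous.

(i) Let $k<n$. For every $\Lambda_0$ with $\lambda_0\ne0$ and every $\alpha\in(0,1)$, the set $\mathcal I(1)$ contains infinitely many pairs whose shock has correlation $\alpha$ with the target.

(ii) Let $k=n$ and $\mathcal R=\mathbb Re_1$. For almost every $\Lambda_0$, the set $\mathcal I(1)$ has at most $2^{n-1}$ elements up to sign.

(iii) The bound in (ii) is attained on a nonempty open set of $\Lambda_0$ in the economy
$$
Y_{1,t}=\epsilon_{1,t},\qquad Y_{i,t}=\epsilon_{i,t}-\epsilon_{i+1,t-1}\quad(i=2,\dots,n).
$$

Thus $n$ proxies reduce a continuum to a finite list, and one more selects the truth. The competing structures in (i) and (iii) are themselves rational economies with contemporaneous zoos. These thresholds concern a researcher who assumes recoverability only. Stronger assumptions, such as invertibility of the target, can lower them.

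## 6 Sensitivity analysis

Exact recoverability is an idealization. A policy rule may, for example, respond weakly to an omitted variable. Formula (4) remains well defined in that case. Let $\sigma>0$ be the minimum over $\mathbb T$ of the smallest singular value of $MS^{-1/2}$, and define the observable constant
$$
\Gamma:=1+\frac{\bar f}{\sigma^2}\Big(1+\frac1{\mu_2}\Big).
$$

**Theorem 4 (Robustness).** Suppose Assumptions 1–2 hold and the zoo is complementary. Whatever the value of $R^2$,
$$
1-R^2\ \le\ 1-\operatorname{corr}(\epsilon^\circ_t,\epsilon_{1,t})^2\ \le\ \Gamma\,(1-R^2).\tag{6}
$$
Up to a common sign, every $(\theta,\lambda)\in\mathcal I(r)$ satisfies, for each variable $i$,
$$
\sum_{h\ge0}(\theta_{i,h}-\theta^\circ_{i,h})^2\le2\Gamma(1-r)\max_{z\in\mathbb T}S_{ii}(z).\tag{7}
$$
The order $1-r$ in (7) cannot be improved when the target is recoverable and the zoo is contemporaneous.

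The left side of (6) is the error of the best filter of $Y$ available to someone who knows the true model. The feasible series $\epsilon_t^\circ$ is within the factor $\Gamma$ of this benchmark, without assuming validity, invertibility or recoverability.

**Breakdown values.** Normalize the shock to be positively correlated with $\epsilon_t^\circ$. By (7), the response $\theta_{i,h}$ has the sign of $\theta^\circ_{i,h}$ whenever
$$
1-R^2<\frac{(\theta^\circ_{i,h})^2}{2\Gamma\max_zS_{ii}(z)} .
$$

**Implementation.** The map from $(S,M)$ to (4) consists of matrix inversions, integrals and one eigenvector. It is therefore smooth in the supremum norm near any complementary zoo with $\mu_1<\mu_2$. A plug-in estimator inherits the uniform rate of the spectral estimator. In a smooth finite-dimensional reduced form, the delta method applies to (4) and (5). No optimization over rotations is needed.

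The constant $\Gamma$ should be reported, because it can be large. This happens when proxies are weak, when their contamination varies little across frequencies, and also when they are nearly valid, since $M$ is then close to rank one. In the last case conventional proxy methods are already nearly correct.

## 7 Conclusion

When the data can recover the target but not the other shocks, contamination is a source of identification. A generic zoo of $n+1$ invalid proxies then determines the shock, its impulse responses and the bias of every proxy, and no smaller zoo does so in general. Complementarity has an observable measure, which can guide the construction of new proxies.

Our results concern population moments. How strongly existing zoos satisfy the complementarity condition is an empirical question that we have not addressed. Inference under weak complementarity also remains open.

## Appendix A: Proofs

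Write $\Psi(z):=\Theta(1/z)'$, which equals $\Theta(z)^*$ on $\mathbb T$. Then $M(z)=\Lambda(z)\Psi(z)$, and both factors are continuously differentiable on $\mathbb T$. A rational function is *stable* if it has real coefficients and no poles in $|z|\le1$.

Besides Sard's theorem, we use two classical facts, both only for Theorem 3.

**(F1) Spectral factorization** (see Baggio and Ferrante, 2016). A real rational matrix function that is finite and positive semidefinite on $\mathbb T$ equals $WW^*$ there for some stable $W$. If the function is scalar and strictly positive, $W$ can be chosen scalar with no zeros in $|z|\le1$.

**(F2) Projective geometry** (Harris, 1992). The projection to $\mathbb C^d$ of an algebraic subset of $\mathbb C^d\times\mathbb P^{n-1}$ is algebraic. An algebraic subset of $\mathbb P^{n-1}$ that misses a hyperplane is finite. By Bézout's theorem, a finite subset of $\mathbb P^{n-1}$ cut out by quadrics has at most $2^{n-1}$ points.

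### A.1 Auxiliary lemmas

**Lemma 1 (Full rank).** In the setting of Theorem 1, the set of $\Lambda_0$ for which $M(z)$ has rank $n$ at every $z\in\mathbb T$ is open and has full measure.

*Proof.* Openness follows from compactness of $\mathbb T$. By Fubini's theorem we may choose the rows of $\Lambda_0$ one at a time, avoiding a null set at each step.

Let $M_j(z)$ consist of the first $j$ rows of $M(z)$. We show by induction, for $j\le n$, that $M_j$ has rank at least $j-1$ everywhere and that the closed set $Z_j$ where its rank is below $j$ is countable. The case $j=0$ is trivial. The next row is $(x+\xi(z))'\Psi(z)$, where $x\in\mathbb R^N$ is free and $\xi$ is a fixed $C^1$ function.

At $z\in Z_j$, choose $w\neq0$ with $M_j(z)w=0$. Since $\Psi(z)w\ne0$, we have $(x+\xi(z))'\Psi(z)w\ne0$ for almost every $x$. Because $Z_j$ is countable, almost every $x$ raises the rank to $j$ at all its points. When $j=n$, this step proves the lemma.

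Now let $j<n$. Cover $\mathbb T\setminus Z_j$ by countably many open arcs such that, on each, $\ker M_j(z)$ contains a $C^1$ vector $w(z)$ for which some fixed coordinate $i$ of $\Psi(z)w(z)$ equals one. On such an arc, the rank can fail to rise only where
$$
x_i=-\operatorname{Re}\Big[\sum_{l\ne i}x_l\,(\Psi w)_l(z)+\xi(z)'\Psi(z)w(z)\Big].
$$
Fix $(x_l)_{l\ne i}$. The right side is a real $C^1$ function of one variable, so almost every $x_i$ is a regular value of it by Sard's theorem. The solutions are then isolated. Hence $Z_{j+1}$ is countable for almost every $x$. ∎

**Lemma 2 (Generic kernels).** Consider any family of real homogeneous linear equations in finitely many unknowns, with coefficients polynomial in a parameter $\gamma\in\mathbb R^d$. On an open set of full measure, the solution space has its smallest dimension over all $\gamma$, and has a basis that is smooth in $\gamma$.

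*Proof.* Take a minor of the coefficient matrix of largest size among those not identically zero. Where it is nonzero, the system has its largest possible rank and is equivalent to the equations in that minor. Cramer's rule gives the basis. ∎

**Lemma 3 (Competing structures).** Let $\Theta$ be rational and the zoo contemporaneous. Suppose $c(z)$ is stable and satisfies, on $\mathbb T$,
$$
c(z)\in E(z),\qquad|c(z)|=1,\qquad\Lambda_0c(z)=\lambda\ne0 .
$$
Then $(\Theta c,\lambda)\in\mathcal I(1)$, and it is generated by a rational economy with a contemporaneous zoo. Distinct $c$ give distinct pairs.

*Proof.* Put $\theta=\Theta c$, $G=\Theta\Lambda_0'-\theta\lambda'$ and $P=\Lambda_0\Lambda_0'-\lambda\lambda'$. Then $\theta$ and $G$ are stable, $P$ is constant, and on $\mathbb T$
$$
\begin{pmatrix}S-\theta\theta^*&G\\G^*&P\end{pmatrix}=\begin{pmatrix}\Theta\\\Lambda_0\end{pmatrix}(I-cc^*)\begin{pmatrix}\Theta\\\Lambda_0\end{pmatrix}^*\succeq0 .
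$$
Hence $G=GP^+P$ and $S-\theta\theta^*-GP^+G^*\succeq0$. By (F1), the last matrix equals $WW^*$ with $W$ stable. Set
$$
\tilde\Theta=\big(\theta,\ G(P^+)^{1/2},\ W\big),\qquad\tilde\Lambda_0=\big(\lambda,\ P^{1/2},\ 0\big),
$$
and keep the same noise. Then $\tilde\Theta\tilde\Theta^*=S$, $\tilde\Theta\tilde\Lambda_0'=\Theta\Lambda_0'$ and $\tilde\Lambda_0\tilde\Lambda_0'=\Lambda_0\Lambda_0'$, so all autocovariances match. Since $c\in E(z)$, we have $\theta^*S^{-1}\theta=|c|^2=1$. Finally, $\Theta(z)$ is injective on $E(z)$, so $\theta$ determines $c$. ∎

### A.2 Proofs of Propositions

*Proof of Proposition 1.* Work in a structure that generates $(\theta,\lambda)$, and let $\Pi=\Theta^*S^{-1}\Theta$ be its orthogonal projection onto $E(z)$. Then $Ma=\Lambda(z)\Pi e_1$, while $\lambda=\Lambda(z)e_1$ by Assumption 2(ii). Thus
$$
\lambda-Ma=\Lambda(z)(I-\Pi)e_1 .
$$
Now $\|\Lambda(z)\|^2\le\bar f$ and $|(I-\Pi)e_1|^2=1-a^*Sa$, which gives (2). If $r=1$, the continuous nonnegative function $1-a^*Sa$ has integral zero and so vanishes. ∎

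*Proof of Proposition 2.* Let $(\theta,\lambda)\in\mathcal I(1)$. By (3), $0\ne\lambda\in\mathcal L$. Since $\mu_2>0$, we have $\mathcal L=\mathbb Rv$. Full column rank gives $a=M^+\lambda$, and $a^*Sa=1$ gives $\lambda=\pm v/s$. So $a=\pm a^\circ$. Both signs occur, because the true pair and its negative lie in $\mathcal I(1)$. A recoverable target equals its projection on $Y$, which is $\pm\epsilon_t^\circ$. ∎

### A.3 Proofs of Theorems

*Proof of Theorem 1.* Consider the linear equations in $\lambda\in\mathbb R^k$ stating that the real and imaginary parts of all $(n+1)$-minors of $[M(z),\lambda]$ vanish for all $z\in\mathbb T$. Their coefficients are polynomial in $\Lambda_0$. Let $\mathcal U$ be the open set of full measure on which the conclusions of Lemmas 1 and 2 both hold. On $\mathcal U$, the solution space is $\mathcal L$.

Fix a point of $\mathcal U$ and a vector $\lambda$ in its space $\mathcal L$. Define
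$$
c(z):=\Psi(z)M(z)^+\lambda .
$$
This function is continuous, with $c(z)\in E(z)$ and $\Lambda(z)c(z)=\lambda$. We claim that it is constant.

By Lemma 2, $\lambda$ extends to a smooth function $\lambda(\Lambda_0)\in\mathcal L(\Lambda_0)$ on $\mathcal U$. For each $z$, the vector $a(z;\Lambda_0):=M(z;\Lambda_0)^+\lambda(\Lambda_0)$ is smooth in $\Lambda_0$ and satisfies
$$
\lambda(\Lambda_0)=M(z;\Lambda_0)\,a(z;\Lambda_0).
$$
Fix $j\le N$, and differentiate this identity at the chosen point in the direction $xe_j'$, where $x\in\mathbb R^k$. The derivative of the left side is $J_jx$ for a $k\times k$ matrix $J_j$ that **does not depend on $z$**. The derivative of $M(z)$ is $xe_j'\Psi(z)$. Writing $\dot a$ for the derivative of $a$, we obtain
$$
J_jx=c_j(z)\,x+M(z)\dot a(z).
$$
Because $k>n$, there is $\zeta\ne0$, depending on $z$, with $\zeta^*M(z)=0$. Multiply by $\zeta^*$. Since $x$ is arbitrary,
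$$
\zeta^*J_j=c_j(z)\,\zeta^* .\tag{8}
$$
So $c_j(z)$ is an eigenvalue of $J_j$ for every $z$. A continuous function on $\mathbb T$ with finitely many values is constant, which proves the claim.

The constant $c=c(1)$ is real and lies in every $E(z)$. Comparing Fourier coefficients in $\Lambda(z)c=\lambda$ gives $c\in\mathcal R$ and $\lambda=\Lambda_0c$. Conversely, let $0\ne c\in\mathcal R$ and write $c=\Psi(z)a(z)$. Then $\Lambda_0c=M(z)a(z)$ lies in $\mathcal L$, and it is nonzero because $M(z)$ is injective. This proves (i).

For (ii), let $(\theta,\lambda)\in\mathcal I(1)$. By (3), $\lambda\in\mathcal L$ and $a=M^+\lambda$. The claim shows that $\Psi a$ is a constant $c\in\mathcal R$. Hence $\theta=Sa=\Theta c$, $\lambda=\Lambda_0c$ and $|c|^2=a^*Sa=1$. Conversely, given a unit vector $c\in\mathcal R$, rotate the shocks by an orthogonal matrix with first column $c$. The rotated structure satisfies both assumptions, has the same autocovariances, and has a recoverable first shock.

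Part (iii) follows from (i) and Proposition 2. ∎

*Proof of Remark 1.* Replace $\lambda$ by a real vector polynomial $\lambda(z)$ of degree at most $\bar h$. Proposition 1 and Lemmas 1–2 apply unchanged, with $\mathcal L$ now the space of such polynomials satisfying $\lambda(z)\in\operatorname{col}M(z)$. Perturb $\Lambda(z)$ in the direction $x(z)e_j'$, where $x$ is a polynomial of the same kind. The derivative $J_j$ is a linear operator on these polynomials, and (8) becomes
$$
\zeta^*(J_jx)(z)=c_j(z)\,\zeta^*x(z).
$$
The nonzero functional $x\mapsto\zeta^*x(z)$ is thus a left eigenvector of $J_j$ with eigenvalue $c_j(z)$. So $c$ is constant, and the rest of the proof is the same. ∎

*Proof of Theorem 2.* The matrices $M(z)$ and $\Lambda_0B(z)^*$ have the same column space. Relabel the non-target shocks so that the first $n+1$ columns of $\Lambda_0$ are linearly independent.

Consider the benchmark in which row $i$ of $B$ is $e_i'-z^qe_{i+1}'$ for $i=2,\dots,n$. There,
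$$
E(z)=\Big\{c:\ c_j=0\text{ for }j>n+1,\ \ \sum_{j=2}^{n+1}c_jz^{q(j-2)}=0\Big\}.
$$
The only vectors common to these spaces are multiples of $e_1$. Since $\Lambda_0$ is injective on the span of $e_1,\dots,e_{n+1}$, the benchmark has $M(z)$ of rank $n$ and $\mathcal L=\mathbb R\lambda_0$. Lemma 2, applied to the $(n+1)$-minors of $[\Lambda_0B(z)^*,\lambda]$, gives $\dim\mathcal L\le1$ for almost every $B$.

It remains to check the rank. Choose an $n\times k$ matrix $D$ such that the first $n+1$ columns of $D\Lambda_0$ are $(0,I_n)$. The last $n-1$ columns of $D\Lambda_0B(z)^*$ form an $n\times(n-1)$ matrix polynomial in $w=1/z$. Take the two minors obtained by deleting its first row and its last row, and regard them as binary forms of degree $q(n-1)$. At the benchmark they are $(-w^q)^{n-1}$ and $1$, which have no common projective zero. Their resultant is therefore a nonzero polynomial in the coefficients of $B$.

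Where the resultant is nonzero, those $n-1$ columns are independent for all $z\in\mathbb T$. The first column of $\Lambda_0B^*$ is $\bar b\lambda_0\neq0$, and $D$ annihilates it. So $M(z)$, and hence $\Theta(z)$, has rank $n$ on $\mathbb T$. The target is recoverable because $B^*e_1=\bar be_1$. Proposition 2 completes the proof. ∎

*Proof of Theorem 3.*

**Part (i).** Since $k<n$, there is a nonzero real rational vector $a$ with $Ma=0$. Rescale $\Psi a$ to a polynomial vector whose entries have no common zero. Then divide it by the scalar spectral factor of its squared norm, given by (F1). The result is a stable $w$ with $w(z)\in E(z)$, $|w(z)|=1$ and $\Lambda_0w(z)=0$ on $\mathbb T$.

The next construction adapts the fractional linear maps of Schur's algorithm. Put $\beta=1-\alpha^2$. By (F1), there is a stable $o$ with no zeros in $|z|\le1$ and $|o|^2=\beta+\alpha^2|w_1|^2$ on $\mathbb T$. For an integer $d\ge1$, define
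$$
g=\alpha z^dw_1,\qquad\psi=\frac{\beta z^d}{o+g},\qquad c=\alpha e_1+\psi w .
$$
We have $|g/o|<1$ on $\mathbb T$, and hence on the closed disc by the maximum principle. So $c$ is stable. On $\mathbb T$, using $|o|^2=\beta+|g|^2$,
$$
|c|^2-\alpha^2=2\alpha\operatorname{Re}(\psi w_1)+|\psi|^2=\beta\,\frac{2\operatorname{Re}(g\bar o)+2|g|^2+\beta}{|o+g|^2}=\beta .
$$
Thus $|c|=1$, $c\in E(z)$ and $\Lambda_0c=\alpha\lambda_0$, and Lemma 3 applies. The correlation of the associated shock with the target is $\int c_1=c_1(0)=\alpha$. Different $d$ give different $c$, since $\psi$ has a zero of order exactly $d$ at the origin.

**Part (ii).** For almost every $\Lambda_0$, $\det(\Lambda_0\Psi)$ is not identically zero. By (3), an element of $\mathcal I(1)$ is then determined up to sign by the point $[\lambda]\in\mathbb P^{n-1}$. Moreover, $c=\Psi(\Lambda_0\Psi)^{-1}\lambda$ must make $c(1/z)'c(z)$ constant.

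We express this condition algebraically. For complex $\Lambda_0$ and $\lambda$, let
$$
\tilde c=\Psi\operatorname{adj}(\Lambda_0\Psi)\lambda,\qquad Q(z)=\tilde c(1/z)'\tilde c(z),\qquad\Delta(z)=\det(\Lambda_0\Psi(z))\det(\Lambda_0\Psi(1/z)).
$$
Let $V\subset\mathbb C^{n\times N}\times\mathbb P^{n-1}$ be defined by $Q(z_1)\Delta(z_2)=Q(z_2)\Delta(z_1)$ for all $z_1,z_2\in\mathbb T$. These equations are quadratic in $\lambda$. When $\Delta\not\equiv0$, they say that $c(1/z)'c(z)$ is constant.

It suffices to find one $\Lambda^\dagger$ whose fiber in $V$ has at most one point. Indeed, choose a hyperplane missing that fiber. By (F2), the $\Lambda_0$ whose fibers meet the hyperplane form a proper algebraic set, whose real points have measure zero. Every other fiber is finite, and so has at most $2^{n-1}$ points.

We construct $\Lambda^\dagger$. By Theorem 1, there is a real $(n+1)\times N$ matrix $H$ such that $H\Psi(z)$ has rank $n$ on $\mathbb T$ and the only real vectors in all its column spaces are multiples of $He_1$. Let $\nu(z)$ be the real rational vector of signed maximal minors of $H\Psi(z)$, so that
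$$
\operatorname{col}H\Psi(z)=\{x:\nu(z)'x=0\}.
$$
Separating the real and imaginary parts of $x$ shows that $\nu'x\equiv0$ if and only if $x\in\mathbb CHe_1$.

The functions $\nu'x$ with $x$ real form a nonzero finite-dimensional space. Choose a real $\kappa$ such that $\nu'\kappa\not\equiv0$ has the highest order of vanishing at $z=1$ in this space. No complex $x$ gives a higher finite order, since the Taylor coefficients of $\nu$ at $1$ are real. Let $D$ be a real $n\times(n+1)$ matrix with kernel $\mathbb R\kappa$, and set $\Lambda^\dagger=DH$. Then $\Lambda^\dagger\Psi(z)$ is invertible wherever $\nu(z)'\kappa\ne0$.

Write any $\lambda\in\mathbb C^n$ as $Dx$. The associated $c$ satisfies $D(Hc-x)=0$ and $\nu'Hc=0$, so
$$
Hc(z)=x-t(z)\kappa,\qquad t(z)=\frac{\nu(z)'x}{\nu(z)'\kappa}.
$$

*Case I: $t$ is finite at $1$.* Then $\nu'(x-t(1)\kappa)$ vanishes at $1$ to higher order than $\nu'\kappa$, so it is identically zero. Hence $\lambda\in\mathbb C\Lambda^\dagger e_1$.

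*Case II: $t$ has a pole at $1$.* As $z\to1$ on $\mathbb T$,
$$
\frac{c(z)}{t(z)}=\Psi(z)\big(H\Psi(z)\big)^+\Big(\frac{x}{t(z)}-\kappa\Big)\longrightarrow y:=-\Psi(1)\big(H\Psi(1)\big)^+\kappa .
$$
The vector $y$ is real, and it is nonzero because $Hy=\lim Hc/t=-\kappa$. Therefore $c(1/z)'c(z)$ is asymptotic to $t(1/z)t(z)|y|^2$. This is unbounded, so it is not constant.

The fiber over $\Lambda^\dagger$ thus has at most one point.

**Part (iii).** For $x\in\mathbb C^{n+1}$, put $P_x(z)=\sum_{j=2}^{n+1}x_jz^{j-2}$. In this economy $E(z)=\{x:P_x(z)=0\}$, so $\mathcal R=\mathbb Re_1$.

Consider the matrices $\Lambda_0$ of rank $n$ whose unit kernel vector $\kappa$ has $\kappa_1\ne0$ and for which $P_\kappa$ has $n-1$ distinct real roots $z_i>1$. They form a nonempty open set. For $I\subset\{1,\dots,n-1\}$, let
$$
b_I(z)=\prod_{i\in I}\frac{1-z_iz}{z-z_i}.
$$
This function is stable with $|b_I|=1$ on $\mathbb T$, and $b_IP_\kappa$ is a polynomial of degree at most $n-1$. Choose a real $x$ with $P_x=b_IP_\kappa$, and use the free coordinate $x_1$ to arrange $x'\kappa=0$. Set
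$$
c=\frac{x-b_I\kappa}{\sqrt{1+|x|^2}} .
$$
Then $c$ is stable, $c(z)\in E(z)$ and $|c|=1$ on $\mathbb T$. The vector $\Lambda_0c$ is constant, and it is nonzero because $0\ne x\perp\kappa$. The poles of $c$ are exactly $\{z_i:i\in I\}$. Lemma 3 therefore gives $2^{n-1}$ elements of $\mathcal I(1)$ that are distinct up to sign. ∎

*Proof of Theorem 4.* Take any structure that reproduces the autocovariances, with pair $(\theta,\lambda)$ and degree of recoverability $R^2$. In this proof $\|\cdot\|$ is the $L^2(\mathbb T)$ norm. Put
$$
K=MS^{-1/2},\qquad u=S^{-1/2}\theta,\qquad u^\circ=S^{1/2}a^\circ .
$$
Then $K^+=S^{1/2}M^+$ and $u^\circ=K^+v/s$. Also $\|u\|^2=R^2$, $\|u^\circ\|=1$, and the correlation $\varrho$ in (6) equals $\int u^*u^\circ$. Hence
$$
1-\varrho^2=(1-R^2)+\operatorname{dist}(u,\mathbb Ru^\circ)^2,\tag{9}
$$
which gives the first inequality in (6).

Let $d=Ku-\lambda$, and write $\lambda=\beta v+\lambda_\perp$ with $\lambda_\perp\perp v$. Since $(I-MM^+)d=-(I-MM^+)\lambda$, integrating (2) gives
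$$
\bar f(1-R^2)\ge\|d\|^2=\|MM^+d\|^2+\lambda'\Omega\lambda\ge\|MM^+d\|^2+\mu_2|\lambda_\perp|^2 .
$$
Moreover, $u-\beta K^+v=K^+(MM^+d+\lambda_\perp)$. By the Cauchy–Schwarz inequality,
$$
\operatorname{dist}(u,\mathbb Ru^\circ)^2\le\frac{\big(\|MM^+d\|+|\lambda_\perp|\big)^2}{\sigma^2}\le\frac{\bar f}{\sigma^2}\Big(1+\frac1{\mu_2}\Big)(1-R^2).
$$
Together with (9), this proves (6).

Choose the sign so that $\varrho\ge0$. Then $\|u-u^\circ\|^2\le2(1-\varrho)\le2(1-\varrho^2)$. Pointwise on $\mathbb T$, $|\theta_i-\theta_i^\circ|^2\le S_{ii}|u-u^\circ|^2$. Parseval's identity now gives (7).

Finally, suppose the true target is recoverable and the zoo is contemporaneous. Choose $j\ge2$ with $\Theta e_j\not\equiv0$, and let $c_\pm=\sqrt r\,e_1\pm\sqrt{1-r}\,e_j$. Since $e_1\in E(z)$, the projection of $c_\pm$ on $E(z)$ has squared norm at least $r$. For $r$ near one, $\Lambda_0c_\pm\ne0$. Rotating the shocks then places both $(\Theta c_\pm,\Lambda_0c_\pm)$ in $\mathcal I(r)$. Both shocks are positively correlated with the target, and their responses differ by $2\sqrt{1-r}\,\Theta e_j$. So the order in (7) is attained. ∎
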